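\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CK}{\mathcal{C}^{\KK}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\FT}{\mathscr{F}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Fourier decay of power-constructible functions]{A short proof of the Fourier decay theorem for power-constructible functions}
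\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comte, Miller, and Servi proved that an integrable power-constructible function on $\RR$ is analytic exactly when its Fourier transform decays exponentially, and that the rates of decay are then given by its maximal strip of holomorphy. We deduce their theorem from Puiseux's lemma and one elementary Mellin integral. We also show that, for complex-valued functions that are not analytic, their formula for the rates needs a correction, and we prove a version that holds in all cases.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this note is to give a short proof of the main theorem of Comte, Miller, and Servi \cite[Theorem 4.4]{CMS}, which concerns the Fourier transform
\[
\FT[f](\xi)=\int_{\RR}f(t)\ee^{-2\pi\ii\xi t}\dd t
\]
of a power-constructible function $f\in\Lone(\RR)$. The transform is said to \DEF{decay rapidly} if it is $O(|\xi|^{-n})$ as $|\xi|\to\infty$ for all $n\in\NN$, and to \DEF{decay exponentially} if it is $O(\ee^{-c|\xi|})$ for some $c>0$. The theorem identifies both conditions with the analyticity of $f$ and computes the best exponents.

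\medskip
\noindent\textbf{Discussion.}
The passage between holomorphy on a strip and exponential decay, by Cauchy's theorem in one direction and Fourier inversion in the other, is classical (see Paley and Wiener \cite{PW}), and we use it just as \cite{CMS} does. The real work lies in two facts about a power-constructible function $f$:
\begin{enumerate}
\item[(I)] if $f$ is smooth, then it is analytic;
\item[(II)] if $f$ is integrable, then near $\pm\infty$ it has holomorphic extensions that are $O(|z|^{-1-\eta})$ for some $\eta>0$.
\end{enumerate}
Locally, $f$ is the sum of a convergent series of terms $c\,t^{\lambda}(\log t)^k$, and each fact asserts that certain terms are absent. Since the exponents may be complex, several oscillating terms can have the same size, and one must show that they cannot conceal one another.

The proof in \cite{CMS}, the only earlier one that we know, does this through the noncompensation lemma of Cluckers, Comte, Rolin, and Servi \cite[Proposition 3.4]{CCRS}, which rests on continuous uniform distribution modulo $1$. That lemma is combined with the subanalytic preparation theorem to build a calculus of leading terms. Fact (II) is read from the leading exponent, and (I) is proved by differentiating the expansion repeatedly and removing its leading terms one at a time. Further arguments establish the integrability of all derivatives of a smooth $f$ and, through definable choice and stability under limits, deal with changes of $f$ on null sets. (See \cite[Sections 1--3]{CMS}. These tools also serve results on parametric families, which we do not treat.)

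Our proof never singles out a leading term. The Mellin transform over $(0,1)$ sends $t^\lambda(\log t)^k$ to a pole of order $k+1$ at $\lambda$, and distinct poles cannot cancel. So integrability against a power of $t$ excludes a whole half-plane of exponents at once. Applied to $f$ minus a Taylor polynomial, this gives (I); applied to $f(\pm1/t)$, it gives (II). No equidistribution, differentiation of expansions, or integrability of derivatives is needed, and the only input from tame geometry is Puiseux's lemma in one variable.

The correspondence between power-log terms and poles is classical. It is surveyed by Flajolet, Gourdon, and Dumas \cite{FGD}, and the meromorphic continuation of Mellin transforms is a main subject of \cite{CCRS}. Our contribution is to use it in place of the arguments just described. Statements like (I) are known for several classes of real functions, as in van den Dries and Miller \cite{DM} and Kaiser and Opris \cite{KO}. In their study of parametric suprema, Buggenhout, Stout, and Vandebrouck \cite{BSV} handle the oscillation of complex powers in yet another way, by the Riemann--Lebesgue lemma.

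\medskip
\noindent\textbf{Outline.}
Section \ref{s:Background} gives the definitions and the local form of a power-constructible function. Section \ref{s:Mellin} proves the Mellin lemma and deduces (I) and (II). Section \ref{s:Decay} then establishes the following two results, stated here informally for an integrable power-constructible $f$.
\begin{enumerate}
\item \textsc{(The Comte--Miller--Servi Theorem).} Rapid decay of $\FT[f]$, exponential decay of $\FT[f]$, smoothness of $f$, and analyticity of $f$ are equivalent, if finitely many values of $f$ may be changed. When they hold, the two rates of decay are given by the two widths of the maximal strip of holomorphy. (See Theorem \ref{thm:main}.)
\item \textsc{(One-Sided Decay).} Whether or not $f$ is analytic, each rate is given by the widest strip on the corresponding side of $\RR$ into which $f$ continues across all but finitely many real points. (See Proposition \ref{prop:oneSided}.)
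\end{enumerate}
The second result is not used to prove the first, and we include it for the following reason. The introduction of \cite{CMS} announces the formula for the rates when $f$ is analytic, but \cite[Theorem 4.4]{CMS} states it for all $f$, with both widths set to $0$ when $f$ is not analytic. We prove that statement whenever $f$ is analytic or real-valued. In the remaining case it can be false (Example \ref{exam:oneSided}), and (2) supplies the correct formula.

\section{Background}\label{s:Background}

This section defines the functions under study and describes their one-sided germs. Throughout, $\KK$ is a subfield of $\CC$, the letter $\sigma$ denotes a sign $+$ or $-$, and \DEF{subanalytic} means globally subanalytic, that is, definable in $\RR_{\mathrm{an}}$.

\begin{defn}[{\cite{CCRS,CMS}}]
The algebra $\CK(\RR)$ of \DEF{$\KK$-power-constructible functions} is generated by the functions $u^\gamma$ and $\log u$, where $u:\RR\to(0,+\infty)$ is subanalytic and $\gamma\in\KK$. The scalars are real if $\KK\subseteq\RR$ and complex otherwise.
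\end{defn}

We quote one classical fact; see van den Dries \cite{vdD} or Valette \cite[Proposition 1.8.4]{Val}.

\begin{prop}[Puiseux's Lemma]\label{prop:Puiseux}
If $u:(0,1)\to\RR$ is subanalytic, then there are integers $d\geq1$ and $m$ and real numbers $u_n$ such that $u(t)=\sum_{n\geq m}u_nt^{n/d}$, with convergence, for all small $t>0$.
\end{prop}

\begin{defn}
Let $\Nil$ be the $\CC$-algebra of germs at $0^+$ of finite sums
\begin{equation}\label{eq:germ}
g(t)=\sum_{j}t^{\lambda_j}(\log t)^{k_j}h_j(t),
\end{equation}
where $\lambda_j\in\CC$, $k_j\in\NN=\{0,1,\ldots\}$, and each $h_j$ is a convergent complex power series. (These are commonly called germs of Nilsson class.)
\end{defn}

The next lemma is a parameter-free form of \cite[Proposition 1.14]{CMS}, which we prove directly.

\begin{lem}\label{lem:local}
Let $f\in\CK(\RR)$. For all $a\in\RR$ and both signs $\sigma$, the germs of $f(a+\sigma t)$ and $f(\sigma/t)$ at $0^+$ belong to $\Nil$. In particular, $f$ is analytic outside a finite set.
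\end{lem}

\begin{proof}
These substitutions preserve subanalyticity and $\Nil$ is an algebra, so it is enough to show that $u^\gamma,\log u\in\Nil$ when $u$ is positive and subanalytic on $(0,1)$. Factoring out the first nonzero term of the Puiseux series gives $u(t)=t^q\exp h(t^{1/d})$, with $q\in\QQ$ and $h$ a convergent real power series. Hence
\[
u(t)^\gamma=t^{q\gamma}\exp\bigl(\gamma h(t^{1/d})\bigr)
\quad\text{and}\quad
\log u(t)=q\log t+h(t^{1/d}).
\]
Both lie in $\Nil$, because for any convergent power series $H$, sorting its exponents modulo $d$ gives $H(t^{1/d})=\sum_{j=0}^{d-1}t^{j/d}H_j(t)$ with each $H_j$ convergent. It follows that $f$ is analytic on a punctured neighborhood of each point of the compact space $[-\infty,+\infty]$, which gives the last assertion.
\end{proof}

\section{A Mellin Integral and Its Consequences}\label{s:Mellin}

This section proves the one lemma on which the note is based and derives (I) and (II) from it.

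Fix a sum $g$ as in \eqref{eq:germ}, and choose $\epsilon>0$ so that every $h_j$ converges for $|z|<\epsilon$. With the principal branch of the logarithm, \eqref{eq:germ} defines a holomorphic function $g(z)$ on the slit disk $\Delta=\{|z|<\epsilon\}\setminus(-\infty,0]$. For $r\in\RR$, the \DEF{truncation} $g_r$ is the finite sum obtained by expanding the $h_j$ and keeping the terms $c\,t^\lambda(\log t)^k$ with $\RE\lambda\leq r$. Convergence of the $h_j$ gives
\begin{equation}\label{eq:converge}
\lim_{r\to+\infty}g_r(t)=g(t)\quad\text{for all $t\in(0,\epsilon)$.}
\end{equation}
Also, $g-g_r$ is a sum of the form \eqref{eq:germ} in which every $\RE\lambda_j$ exceeds $r$. Since $\arg z$ is bounded on $\Delta$, for each $r$ there is therefore an $\eta>0$ such that
\begin{equation}\label{eq:remainder}
g(z)-g_r(z)=O(|z|^{r+\eta})\quad\text{as $z\to0$ in $\Delta$.}
\end{equation}

\begin{lem}\label{lem:Mellin}
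If $t^{-r-1}g(t)$ is integrable near $0^+$, then $g_r=0$.
\end{lem}

\begin{proof}
Collect like terms to write $g_r(t)=\sum c_{\lambda,k}\,t^\lambda(\log t)^k$, where the pairs $(\lambda,k)$ are distinct and $\RE\lambda\leq r$. By \eqref{eq:remainder}, $t^{-r-1}g_r(t)$ is integrable on $(0,1)$, so
\[
M(s)=\int_0^1 g_r(t)\,t^{-s-1}\dd t
\]
is holomorphic and bounded on the half-plane $\RE s<r$. When $\RE s$ is less than every $\RE\lambda$, integrating each term gives
\[
M(s)=-\sum_{\lambda,k}\frac{k!\,c_{\lambda,k}}{(s-\lambda)^{k+1}}.
\]
By the identity theorem, this rational function is bounded on $\RE s<r$, so it has no pole in the closed half-plane $\RE s\leq r$. Every $\lambda$ lies in that half-plane, so every $c_{\lambda,k}$ is zero.
\end{proof}

\begin{cor}\label{cor:smooth}
If $f\in\CK(\RR)$ agrees almost everywhere with some $\varphi\in C^\infty(\RR)$, then $f=\varphi$ outside a finite set, and $\varphi$ is analytic.
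\end{cor}

\begin{proof}
The two functions agree wherever $f$ is continuous, hence outside a finite set by Lemma \ref{lem:local}. So for any $a\in\RR$ and sign $\sigma$, the germ $g(t)=\varphi(a+\sigma t)$ has a representation \eqref{eq:germ}. Let $T_n$ be the Taylor polynomial of order $n$ of $g$ at $0$. Since $g-T_n=O(t^{n+1})$, Lemma \ref{lem:Mellin} applies to $g-T_n$ with $r=n$ and gives $g_n=T_n$. By \eqref{eq:converge}, the Taylor series of $\varphi$ at $a$ thus converges to $\varphi$ on each side of $a$.
\end{proof}

\begin{cor}\label{cor:infinity}
If $f\in\CK(\RR)\cap\Lone(\RR)$, then there are $C,R,\eta>0$ such that the restriction of $f$ to $\{|t|>R\}$ extends holomorphically to $\{|\RE z|>R\}$, where it satisfies $|f(z)|\leq C|z|^{-1-\eta}$.
\end{cor}

\begin{proof}
For each $\sigma$, the function $g(t)=f(\sigma/t)$ has its germ in $\Nil$, and $\int_0^1t^{-2}|g(t)|\dd t\leq\|f\|_1$. So $g_1=0$ by Lemma \ref{lem:Mellin}. By \eqref{eq:remainder}, $g(\sigma/z)$ is the required extension to $\{\sigma\RE z>R\}$ when $R$ is large.
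\end{proof}

\section{Decay of Fourier Transforms}\label{s:Decay}

The first subsection completes the proof of the main theorem. The second treats the rates of decay for complex-valued functions that are not analytic.

\subsection{The Main Theorem}

We measure decay and holomorphy as in \cite[Definitions 4.3]{CMS}.

\begin{defs}
For $f\in\Lone(\RR)$, put
\[
\delta^{\FT}_\sigma(f)=\sup\{\alpha\geq0:\FT[f](\xi)=O(\ee^{-2\pi\alpha|\xi|})\text{ as }\xi\to-\sigma\infty\}.
\]
If $f$ agrees almost everywhere with an analytic function, let $\delta^H_\sigma(f)$ be the supremum of the $\alpha\geq0$ for which that function extends holomorphically to a neighborhood of $\RR+\sigma\ii[0,\alpha]$. Otherwise, put $\delta^H_\sigma(f)=0$.
\end{defs}

Replacing $f(t)$ by $f(-t)$ exchanges the two signs in both definitions.

\begin{thm}[Comte--Miller--Servi]\label{thm:main}
For $f\in\CK(\RR)\cap\Lone(\RR)$, these conditions are equivalent:
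\begin{enumerate}
\item $\FT[f]$ decays exponentially;
\item $\FT[f]$ decays rapidly;
\item $f$ agrees outside a finite set with a $C^\infty$ function on $\RR$;
\item $f$ agrees outside a finite set with an analytic function on $\RR$.
\end{enumerate}
If they hold, or if $f$ is real-valued (as it always is when $\KK\subseteq\RR$), then
\begin{equation}\label{eq:rates}
\delta^{\FT}_\sigma(f)=\delta^H_\sigma(f)
\end{equation}
for both signs $\sigma$. In every case, \eqref{eq:rates} holds for at least one sign.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Under (2), the inverse Fourier transform of $\FT[f]$ is smooth and equals $f$ almost everywhere. So Corollary \ref{cor:smooth} gives both (2)$\Rightarrow$(3) and (3)$\Rightarrow$(4).

Assume (4). Take $R$ as in Corollary \ref{cor:infinity}, so large that $[-R,R]$ contains the exceptional set, and replace $f$ by its analytic representative. By compactness, $f$ extends holomorphically to a rectangle $\{|\RE z|<R+1,\ |\IM z|<b\}$ with $b>0$. By the identity theorem, this extension glues with the one on $\{|\RE z|>R\}$. Hence $\delta^H_\pm(f)>0$.

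Let $0<\alpha<\delta^H_+(f)$. Again by the identity theorem, the extension of $f$ to $\RR+\ii[0,\alpha]$ agrees with that of Corollary \ref{cor:infinity} where $|\RE z|>R$, so it is $O(|z|^{-1-\eta})$ at infinity. Applying Cauchy's theorem on $[-T,T]+\ii[0,\alpha]$ and letting $T\to+\infty$ gives
\begin{equation}\label{eq:shift}
|\FT[f](\xi)|=\left|\int_{\RR+\ii\alpha}f(z)\ee^{-2\pi\ii\xi z}\dd z\right|
\leq\ee^{2\pi\alpha\xi}\int_\RR|f(t+\ii\alpha)|\dd t,
\end{equation}
and the last integral is finite. Together with the same argument for $f(-t)$, this shows that $\delta^{\FT}_\pm(f)\geq\delta^H_\pm(f)>0$, which proves (1). The integral
\[
\int_\RR\FT[f](\xi)\ee^{2\pi\ii\xi z}\dd\xi
\]
now converges locally uniformly on the open strip $-\delta^{\FT}_-(f)<\IM z<\delta^{\FT}_+(f)$, which contains $\RR$. It defines a holomorphic function there that equals $f$ on $\RR$ by Fourier inversion. So $\delta^H_\pm(f)\geq\delta^{\FT}_\pm(f)$, and \eqref{eq:rates} holds for both signs.

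Finally, suppose that the four conditions fail. Then $\delta^H_\pm(f)=0$ by Corollary \ref{cor:smooth}, and at least one of $\delta^{\FT}_\pm(f)$ is zero because (1) fails. If $f$ is real-valued, then $|\FT[f]|$ is even, so both are zero.
\end{proof}

\subsection{An Example and a One-Sided Version}

The statement of \cite[Theorem 4.4]{CMS} includes \eqref{eq:rates} for both signs in all cases. The next example shows that this is false for every field $\KK\not\subseteq\RR$.

\begin{exam}\label{exam:oneSided}
On the closed upper half-plane, take the square root with argument in $[0,\pi/2]$ and put
\[
f(z)=\frac{\sqrt z}{(z+\ii)^2}.
\]
On $\RR$, the real and imaginary parts of $f$ are semialgebraic, hence differences of positive semialgebraic functions. So $f\in\CK(\RR)$ when $\KK\not\subseteq\RR$, and $f\in\Lone(\RR)$ because $f(z)=O(|z|^{-3/2})$ at infinity. Since $f$ is continuous on $\RR$ and not differentiable at $0$, we have $\delta^H_+(f)=0$. But if $\xi\leq0$, then $|\ee^{-2\pi\ii\xi z}|\leq1$ on the upper half-plane, and closing the contour by large semicircles gives $\FT[f](\xi)=0$. Thus $\delta^{\FT}_+(f)=+\infty$.
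\end{exam}

\begin{rem}
In \cite{CMS}, the inequality $\delta^H_\sigma(f)\geq\delta^{\FT}_\sigma(f)$ is drawn from Lemma 4.6 of that paper, which assumes exponential decay at both ends of the line. In the example, only one end has it.
\end{rem}

The formula becomes true in all cases once the continuation is allowed finitely many singular points on the real axis.

\begin{defn}
Let $\delta^B_\sigma(f)$ be the supremum of the $\alpha>0$ for which some holomorphic function $F$ on the open strip $\RR+\sigma\ii(0,\alpha)$ satisfies $\lim_{z\to t}F(z)=f(t)$ for all but finitely many $t\in\RR$. If there is no such $\alpha$, put $\delta^B_\sigma(f)=0$.
\end{defn}

\begin{prop}\label{prop:oneSided}
For every $f\in\CK(\RR)\cap\Lone(\RR)$ and both signs $\sigma$, we have $\delta^{\FT}_\sigma(f)=\delta^B_\sigma(f)$.
\end{prop}

\begin{proof}
By symmetry, we may take $\sigma=+$.

Let $0<\alpha<\delta^B_+(f)$, and choose $F$ as in the definition on a strip of width greater than $\alpha$. Let $P$ be a finite set outside which $f$ is analytic and is the limit of $F$; thus $F$ extends continuously to $\RR\setminus P$. By Schwarz reflection and the identity theorem, a holomorphic function on an upper half-disk or half-strip vanishes identically if it tends to $0$ on a real boundary interval. Hence $F$ agrees with the extension from Corollary \ref{cor:infinity} where $|\RE z|>R$. For the same reason, if $a\in P$ and $g(t)=f(a+t)$, then $F(a+z)=g(z)$ on a small upper half-disk. Since $g$ is integrable, Lemma \ref{lem:Mellin} with $r=-1$ and \eqref{eq:remainder} give $F(a+z)=O(|z|^{-1+\eta})$ for some $\eta>0$.

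Now apply Cauchy's theorem to $F(z)\ee^{-2\pi\ii\xi z}$ on $[-T,T]+\ii[0,\alpha]$, indented by semicircles of radius $\rho$ above the points of $P$. The semicircles contribute $O(\rho^\eta)$. Letting $\rho\to0$ and $T\to+\infty$ yields \eqref{eq:shift} with $F$ in place of $f$ in the integrals. So $\delta^{\FT}_+(f)\geq\alpha$.

Conversely, let $0<\alpha<\delta^{\FT}_+(f)$. The functions
\[
G_+(z)=\int_0^{+\infty}\FT[f](\xi)\ee^{2\pi\ii\xi z}\dd\xi
\quad\text{and}\quad
G_-(z)=\int_{-\infty}^0\FT[f](\xi)\ee^{2\pi\ii\xi z}\dd\xi
\]
are holomorphic for $\IM z>0$ and $\IM z<\alpha$, respectively. For $z=x+\ii y$ with $y>0$, Fubini's theorem gives
\[
G_+(z)+G_-(\bar z)=\int_\RR\FT[f](\xi)\ee^{2\pi\ii\xi x-2\pi|\xi|y}\dd\xi
=\frac1\pi\int_\RR\frac{y\,f(u)}{(x-u)^2+y^2}\dd u.
\]
If $f$ is continuous at $t\in\RR$, this Poisson integral tends to $f(t)$ as $z\to t$, while $G_-(z)-G_-(\bar z)\to0$. So $F=G_++G_-$ is holomorphic on $\RR+\ii(0,\alpha)$ and, by Lemma \ref{lem:local}, tends to $f$ at all but finitely many real points. Hence $\delta^B_+(f)\geq\alpha$.
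\end{proof}

\end{document}
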